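\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Umin}{U_{\min}}
\newcommand{\Umax}{U_{\max}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\midp}{mid}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
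\newtheorem{exa}[theo]{Example}
\renewcommand{\thepart}{\Roman{part}}

\title{Characteristic exponents of matrix semicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=\sum_{i=1}^rA_i\otimes s_i$ be a matrix semicircle with Hermitian coefficients. For full pencils with $r=2$, Kargin classified the leading singular term of the scalar density at the origin. We go beyond the leading term, for every $r$ and without assuming fullness.

There are three results. (i) The exponents of the matrix Cauchy transform, in all directions, are the weights of the unique filtration by maximally shrunk subspaces that is the midpoint of its own radical and socle filtrations. (ii) Rescaled by these weights, the transform is holomorphic in a root of the spectral parameter. Its value at the origin is the unique positive solution of an explicit system. (iii) The same filtration gives all Puiseux characteristic exponents of the scalar Cauchy transform, and hence the exact order of its branch point. Each has a positive coefficient, which we compute. For full binary pencils these coefficients have a closed form.

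The proofs combine a reciprocity identity for approximate homomorphisms, a maximum principle, and an energy comparison between branches of the solution of Speicher's equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix Hermitian matrices $A_1,\dots,A_r\in M_n(\C)$ and free standard semicircular variables $s_1,\dots,s_r$. The \emph{matrix semicircle} $S=\sum_iA_i\otimes s_i$ is the large-size limit of the Gaussian block matrices built from the pencil $A=\sum_iA_ix_i$. Let $\E$ be the conditional expectation onto $M_n(\C)$, and let $G_S(z)=\E[(z-S)^{-1}]$. The function $W(u)=iG_S(iu)$ solves Speicher's equation
\begin{equation}\label{eq:speicher}
W(u)^{-1}=uI+\eta(W(u)),\qquad \eta(X)=\sum_iA_iXA_i,\qquad \re u>0 .
\end{equation}
Its boundary values give the matrix density $\rho(x)=\frac1\pi\re W(0^+-ix)$ and the scalar density $f=\tr\rho$, where $\tr=\frac1n\Tr$.

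The origin is the only point where $f$ can be unbounded \cite{K1}. For a full pencil with $r=2$, Kargin \cite{K2} proved that $f(x)\sim c|x|^{-(m-1)/(m+1)}$, where $m$ is the size of the largest Jordan block. He evaluated $c$, and the asymptotics of the matrix $W$, for the canonical indecomposable cells. This is the first term of a convergent expansion. Since $W$ is algebraic, every pencil has
\begin{equation}\label{eq:expansion}
u\tr W(u)=\sum_{\gamma\ge0}c_\gamma u^\gamma,\qquad
f(x)=\frac1\pi\sum_{\gamma>0}c_\gamma\sin\frac{\pi\gamma}2\,|x|^{\gamma-1}
\end{equation}
near $0$, with rational exponents of bounded denominator. The coefficient $c_0$ is the mass of the atom at $0$.

One exponent does not classify an algebraic branch point. Call an element of a set of nonnegative rationals \emph{characteristic} if it lies outside the group generated by $2$ and the smaller elements of the set. The characteristic elements of $\{\gamma:c_\gamma\ne0\}$ are the \emph{characteristic exponents} of $S$. They are twice the classical Puiseux characteristic exponents of $z\tr G_S(z)$ in the variable $z^2$, which determine the monodromy and the topological type of the branch \cite{Wall}. This suggests two questions.
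\begin{enumerate}
\item[(a)] What are the exponents and the leading coefficients of the whole matrix $W(u)$?
\item[(b)] What are all the characteristic exponents of $S$, and their coefficients?
\end{enumerate}
We answer both for an arbitrary Hermitian pencil.

\subsection*{Result A: All exponents of the matrix Cauchy transform}

For a subspace $U\subseteq\C^n$ put $AU=\sum_iA_iU$. Let $d$ be the maximum of $\dim U-\dim AU$, and let $\cL$ be the set of subspaces attaining it, the \emph{maximally shrunk} subspaces. This set is closed under sums and intersections, so it has a least element $\Umin$ and a greatest element $\Umax$. The pencil is \emph{full} when $d=0$. In that case $\Umin=0$ and $\Umax=\C^n$.

For $U\in\cL$, let $\rad U$ be the intersection of the maximal members of $\cL$ strictly inside $U$. Let $\soc U$ be the sum of the minimal members strictly containing $U$. By convention $\rad\Umin=\Umin$ and $\soc\Umax=\Umax$.

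A \emph{filtration} is a decreasing, left-continuous family $(F^\lambda)_{\lambda\in\mathbb R}$ in $\cL$ with $F^\lambda=\Umax$ for $\lambda\le-1$ and $F^\lambda=\Umin$ for $\lambda>1$. We write $F^{>\lambda}=\bigcup_{\mu>\lambda}F^\mu$. The \emph{weights} of $F$ are the $\lambda$ with $F^\lambda\neq F^{>\lambda}$.

\begin{defi}[Midpoint filtration]
Given a filtration $F$, define filtrations $F_-\subseteq F\subseteq F_+$ and $\midp F$ by
\[
F_-^a=\begin{cases}\rad F^a,&a>-1,\\ \Umax,&a\le-1,\end{cases}
\qquad
F_+^b=\begin{cases}\soc F^b,&b\le1,\\ \Umin,&b>1,\end{cases}
\]
\[
(\midp F)^\lambda=\sum_{a+b=2\lambda}F_-^a\cap F_+^b .
\]
We call $F$ a \emph{midpoint filtration} if $\midp F=F$.
\end{defi}

Any two filtrations are split by a common basis of $\Umax/\Umin$. Take such a basis for $F_-$ and $F_+$. A basis vector with weights $a$ and $b$ then has weight $(a+b)/2$ for $\midp F$. When $F$ is a midpoint filtration, we give this vector the \emph{label}
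\[
(\lambda,\delta)=\Bigl(\frac{a+b}2,\ \frac{b-a}2\Bigr)
\]
and call $\delta$ a \emph{gap} at the weight $\lambda$. The multiset of labels does not depend on the basis.

\medskip
\begin{mdframed}
\begin{mainthm}[A. The exponents]
Every Hermitian pencil has exactly one midpoint filtration $F$. The iterates of $\midp$ converge to $F$ geometrically from any initial filtration. The weights of $F$ are rational numbers in $(-1,1)$, and its gaps are positive rationals.

Put $V_1=\Umin$, $V_{-1}=\Umax^\perp$, and $V_\lambda=F^\lambda\ominus F^{>\lambda}$ for $|\lambda|<1$. Let $\Lambda$ be the Hermitian matrix equal to $\lambda$ on $V_\lambda$. Then, for some $c>0$,
\[
c\,u^{-\Lambda}\preceq W(u)\preceq c^{-1}u^{-\Lambda},\qquad 0<u\le1 .
\]
\end{mainthm}
\end{mdframed}
\medskip

The lattice $\cL$ depends only on the span of the $A_i$, and left--right equivalent pencils have isomorphic lattices. So all labels are invariant under congruence, which extends the invariance of the leading exponent in \cite[Thm.~A]{K2}. Proposition~\ref{prop:realize} lists the multisets of labels that occur for full pencils.

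\subsection*{Result B: The leading matrix}

Define the positive integer $q$ by requiring that $\frac2q\Z$ be the group generated by $2$ and the gaps.

\medskip
\begin{mdframed}
\begin{mainthm}[B. The leading coefficients]
The function $uW(u)$ is holomorphic in $u^{2/q}$ at $0$, and
\[
W(u)=u^{-\Lambda/2}\bigl(M_0+O(|u|^{1/q})\bigr)u^{-\Lambda/2}.
\]
The matrix $M_0$ is positive definite and commutes with $\Lambda$. It is the unique positive solution of the limiting equation \eqref{eq:limit} that satisfies the reciprocity relations \eqref{eq:recip}. As $x\to0$,
\begin{equation}\label{eq:rho}
\rho(x)=\frac1\pi\,|x|^{-\Lambda/2}\Bigl(\cos\frac{\pi\Lambda}2\,M_0+O(|x|^{1/q})\Bigr)|x|^{-\Lambda/2}.
\end{equation}
\end{mainthm}
\end{mdframed}
\medskip

For a full pencil this gives the density of every vector state. If $\lambda$ is the largest weight for which $v$ has a nonzero component $v_\lambda\in V_\lambda$, then
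\[
v^*\rho(x)v\sim\tfrac1\pi\cos\tfrac{\pi\lambda}2\;v_\lambda^*M_0v_\lambda\;|x|^{-\lambda}.
\]

\subsection*{Result C: All characteristic exponents of the scalar density}

\begin{mdframed}
\begin{mainthm}[C. The characteristic exponents]
For every Hermitian pencil, the characteristic exponents of $S$ are exactly the characteristic elements of the set of gaps. The coefficient $c_\delta$ of each characteristic exponent $\delta$ is strictly positive and is given by \eqref{eq:cdelta}. In particular, $q$ is the least positive integer for which $u\tr W(u)$ is holomorphic in $u^{2/q}$.
\end{mainthm}
\end{mdframed}
\medskip

All gaps are at most $1$, so every characteristic term is a singular or constant term of $f$. The first is the leading term. Its gap is $2/(\ell+1)$, where $\ell$ is the least integer with $\rad^\ell\Umax=\Umin$ (Lemma~\ref{lem:labels}). If $\ell=0$, there are no gaps and $f$ vanishes near $0$.

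For binary pencils the answer can be written in terms of the Jordan blocks.

\begin{coro}[Binary pencils]\label{cor:binary}
Let $A_1x_1+A_2x_2$ be full, with distinct Jordan block sizes $m_1>m_2>\cdots$. Then $q=\operatorname{lcm}_j(m_j+1)$. The characteristic exponents are the numbers $2/(m_j+1)$ for which $m_j+1$ does not divide $\operatorname{lcm}_{i<j}(m_i+1)$. For each such $m=m_j$, the corresponding term of $f$ is
\begin{equation}\label{eq:binary}
\frac{\sin(\pi/(m+1))}{\pi n}\,\Bigl(\sum_p\Tr|R_{p,m}|^{\frac2{m+1}}\Bigr)\,|x|^{-\frac{m-1}{m+1}} .
\end{equation}
The sum is over the eigenvalues $p$ having a block of size $m$. The matrix $R_{p,m}$ is formed from the right and left eigenvectors of these blocks, as in \S\ref{sec:binary}.
\end{coro}

For a canonical cell, \eqref{eq:binary} is the formula of \cite[Thm.~B]{K2}. We claim no novelty for the leading term of a binary pencil. The point of the corollary is that shorter blocks also show in the scalar density, for every pencil in the congruence class. When $r\ge3$, characteristic exponents need not have the form $2/(m+1)$; see Example~\ref{exa:two}.

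\subsection*{Contributions and context}

\emph{Relation to prior work.}
For flat covariance maps the density is bounded, and its singularities are square-root edges and cubic-root cusps \cite{AEK}. The atom at $0$ is given by the noncommutative rank of the pencil \cite{HMS}, which can be read off from shrunk subspaces \cite{GGOW}. For semisimple pencils, where $\Lambda=0$, Kargin \cite{K1} proved analyticity at $0$ and identified $M_0$ as a trace minimizer.

The closest work besides \cite{K2} is that of Kr\"uger and Renfrew \cite{KR} on variance profiles with support; see also Kolupaiev \cite{Ko}. They show that the componentwise exponents solve a min-max averaging problem on a directed graph, and they obtain a convergent rescaled expansion. Theorems~A and~B are the noncommutative counterparts of those results. Here no graph is available and $\cL$ need not be distributive, so the equation $\midp F=F$ takes the place of their averaging problem. To our knowledge, Theorem~C beyond the first exponent is new even for variance profiles.

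\emph{Origin of the methods.}
We read \eqref{eq:speicher} as a moment map equation for a quiver, following Kempf--Ness and King \cite{KN,King}. The defect formula \eqref{eq:defect} and the K\"ahler-type identity of Lemma~\ref{lem:kahler} are standard in that setting. The latter is a matrix form of a cancellation used in \cite[\S3]{KR}.

The idea that a lattice-theoretic filtration governs a degenerating metric on a quiver representation is due to Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}. Their filtration describes a gradient flow and differs from ours. Our two uniqueness arguments adapt the maximum principle for the discrete infinity Laplacian \cite{PSSW}. The functional in \S\ref{sec:char} is the matrix version of the variational principle of \cite{AjEK}.

\emph{Scope.}
We treat centered semicircles at the origin, and we do not compute the non-characteristic coefficients in \eqref{eq:expansion}. For a non-full pencil the cosine in \eqref{eq:rho} vanishes on $V_{\pm1}$. In those directions we obtain the leading term of $W$, but only an upper bound for $\rho$.

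\subsection*{Organization of the paper}

Part~I sets up the limit $u\to0$. Section~\ref{sec:background} rescales Speicher's equation and proves two identities. Section~\ref{sec:limit} describes the limiting pencil and derives the reciprocity relations.

Part~II proves the main results. Section~\ref{sec:mid} proves Theorem~A, and Section~\ref{sec:unique} characterizes $M_0$. Section~\ref{sec:char} proves Theorem~C and completes Theorem~B. Section~\ref{sec:examples} treats binary pencils and further examples. One estimate is deferred to Appendix~\ref{app:energy}.

\part{General principles}

\section{Rescaling and framed pencils}\label{sec:background}

\subsection{Modules and shrunk subspaces}

A \emph{module} is a pair of finite-dimensional spaces, its source and target, with $r$ linear maps from the first to the second. Its \emph{defect} $\partial$ is the dimension of the source minus that of the target. The modules of defect $0$ with no submodule of positive defect form an abelian category of finite length \cite{King}. The words \emph{simple}, \emph{semisimple} and \emph{subobject} refer to this category.

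The submodules of $\bA=(\C^n,\C^n,(A_i))$ of maximal defect are the pairs $(U,AU)$ with $U\in\cL$. We identify $U$ with this pair. Since $\partial(N+N')+\partial(N\cap N')=\partial N+\partial N'$, the set $\cL$ is a lattice. It is the lattice of subobjects of $\Umax/\Umin$, and $\rad$ and $\soc$ have their usual meaning. Thus
\begin{equation}\label{eq:adjoint}
\rad U\subseteq U'\iff (U+U')/U'\text{ is semisimple}\iff U\subseteq\soc U'.
\end{equation}
In particular both operations are monotone, and $\rad$ preserves sums.

Because the $A_i$ are Hermitian, $((AU)^\perp,U^\perp)$ is a submodule with the same defect as $(U,AU)$. So $U^\vee=(AU)^\perp$ defines an order-reversing involution of $\cL$. It exchanges $\rad$ and $\soc$.

\subsection{The rescaled equation}

For $u>0$, the matrix $W(u)$ is the only positive definite solution of \eqref{eq:speicher} \cite[Thm.~2.1]{HFS}. Its entries are therefore semialgebraic and have convergent Puiseux expansions at $0$; see also \cite[App.~A]{K2}. By analytic continuation these expansions hold for all small $u$ with $\re u>0$.

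The family $(-s_i)$ has the same law as $(s_i)$, so $W(u)=u\,\E[(u^2+S^2)^{-1}]$. For $u>0$ this gives
\begin{equation}\label{eq:harnack}
\frac{u}{u^2+\|S\|^2}\,I\preceq W(u)\preceq\frac1u\,I,\qquad W(2u)\succeq\tfrac12W(u).
\end{equation}
Hence each $v\ne0$ has a rational $\lambda(v)\in[-1,1]$ such that $u^{-\lambda(v)}v^*W(u)^{-1}v$ tends to a positive limit. The vectors with $\lambda(v)\ge\lambda$, together with $0$, form a subspace. Write it as an orthogonal sum $\bigoplus_{\mu\ge\lambda}V_\mu$, and let $\Lambda=\mu$ on $V_\mu$. For now this is the definition of $V_\mu$ and $\Lambda$. We identify them with the objects of Theorem~A in \S\ref{sec:mid}.

\begin{lemma}[Nondegenerate rescaling]\label{lem:rescale}
As $u\downarrow0$, the matrix $M(u)=u^{\Lambda/2}W(u)u^{\Lambda/2}$ tends to a positive definite limit $M_0=M(0)$.
\end{lemma}

\begin{proof}
The positive matrix $K(u)=M(u)^{-1}$ has bounded diagonal blocks, so it is bounded. Its entries are Puiseux series, so it has a limit $K_0\succeq0$. By construction $K_0$ is positive definite on each $V_\lambda$.

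By \eqref{eq:harnack} we have $2^{\Lambda/2}K(2u)2^{\Lambda/2}\preceq2K(u)$. Letting $u\to0$ shows that $\ker K_0$ is invariant under $2^{\Lambda/2}$. It is therefore spanned by eigenvectors of $\Lambda$, and so it is zero.
\end{proof}

Put $A_i(u)=u^{-\Lambda/2}A_iu^{-\Lambda/2}$ and $C(u)=u^{I-\Lambda}$. Speicher's equation becomes
\[
M(u)^{-1}=C(u)+\sum_iA_i(u)M(u)A_i(u).
\]
Hence $A_i(u)$ is bounded as $u\downarrow0$, which means that the block of $A_i$ from $V_\lambda$ to $V_\mu$ vanishes when $\lambda+\mu>0$. So $A_i(u)$ has a limit $A_i(0)$, consisting of the blocks with $\lambda+\mu=0$. The limit $C(0)$ is the orthogonal projection onto $V_1$. We obtain the \emph{limiting equation}
\begin{equation}\label{eq:limit}
M_0^{-1}=C(0)+\sum_iA_i(0)M_0A_i(0).
\end{equation}
The pairs $\bA^{\ge\lambda}=(\bigoplus_{\mu\ge\lambda}V_\mu,\ \bigoplus_{\mu\ge\lambda}V_{-\mu})$ are submodules of $\bA$. The associated graded module is
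\[
\bB=(\C^n,\C^n,(A_i(0)))=\bigoplus_\lambda\bB_\lambda,\qquad \bB_\lambda=(V_\lambda,V_{-\lambda}).
\]

\subsection{Two identities}

Fix $u\ge0$. Let $\cH=\cH_0\oplus\cH_1\oplus\cH_2$ be the sum of three copies of $\C^n$. The \emph{framed pencil} is the tuple $T=(T_a)$ of operators on $\cH$ given by
\[
\begin{gathered}
T_i=A_i(u):\cH_1\to\cH_2\quad(1\le i\le r),\\
T_+=C(u)^{1/2}:\cH_1\to\cH_0,\qquad T_-=C(u)^{1/2}:\cH_0\to\cH_2,
\end{gathered}
\]
each extended by zero. We call $h=I\oplus P^{-1}\oplus Q$ a \emph{solution} if $P$ and $Q$ are invertible and
\begin{equation}\label{eq:pair}
P^{-1}=C(u)+\sum_iA_i(u)QA_i(u),\qquad Q^{-1}=C(u)+\sum_iA_i(u)PA_i(u).
\end{equation}
The \emph{physical} solution is $P=Q=M(u)$.

Equations \eqref{eq:pair} say that $\sum_ah^{-1}T_a^*hT_a=I$ on $\cH_1$ and $\sum_aT_ah^{-1}T_a^*h=I$ on $\cH_2$. Let $\fg$ be the space of operators $\xi=0\oplus\xi_1\oplus\xi_2$. Then \eqref{eq:pair} is equivalent to
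\begin{equation}\label{eq:moment}
\sum_a\Tr\bigl(\xi\,[h^{-1}T_a^*h,\,T_a]\bigr)=\Tr\xi_1-\Tr\xi_2\qquad(\xi\in\fg).
\end{equation}
A positive definite solution $h$ defines an inner product on $\cH$. We write $\dagger$ for the corresponding adjoint. Norms and inner products of operators are the corresponding Hilbert--Schmidt ones, summed over the entries of a tuple.

A square pencil $E=(E_i)$, not necessarily Hermitian, is \emph{doubly stochastic} (DS) if $\sum E_i^*E_i=\sum E_iE_i^*=I$. We let $E_i$ act from $\cK_1$ to $\cK_2$ in a space $\cK=\cK_1\oplus\cK_2$, and we set $E_\pm=0$. A \emph{map} $\phi:\cK\to\cH$ always means a pair of linear maps $\phi_j:\cK_j\to\cH_j$, $j=1,2$. The same convention applies to $\psi:\cH\to\cK$. Put
\[
D_u\phi=(T_a\phi-\phi E_a)_a,\qquad D_u\psi=(E_a\psi-\psi T_a)_a .
\]
The first $r$ entries measure the failure to be a homomorphism. The remaining entries are $T_+\phi_1$ and $-\psi_2T_-$, respectively.

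\begin{lemma}[Reciprocity identity]\label{lem:kahler}
Let $h$ be a positive solution and let $E$ be DS. Then $\|D_u\phi\|=\|D_u\phi^\dagger\|$ for every map $\phi:\cK\to\cH$. Also $\|[T,\xi]\|=\|[T^\dagger,\xi]\|$ for every $\xi\in\fg$.
\end{lemma}

\begin{proof}
We have $\sum T_a^\dagger T_a=I$ on $\cH_1$ and $\sum E_iE_i^*=I$ on $\cK_2$. Expanding gives
\[
\|D_u\phi\|^2=\|\phi_1\|^2+\|\phi_2\|^2-2\re\sum_{i=1}^r\Tr(E_i^*\phi_2^\dagger T_i\phi_1).
\]
Expanding $\|D_u\phi^\dagger\|^2$ with the other two normalizations gives the same expression, with the trace conjugated. The same computation with $T$ in place of $E$ gives $\|[T,\xi]\|=\|[T,\xi^\dagger]\|$, which is the second claim.
\end{proof}

\begin{lemma}[Comparison of two solutions]\label{lem:two}
Let $h$ be a positive solution and let $hg$ be any solution. Then $y=g^{-1}[T^\dagger,g]$ is orthogonal to $[T^\dagger,\xi]$ for all $\xi\in\fg$. If $g+g^\dagger$ is positive definite, then $[T,g]=0$.
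\end{lemma}

\begin{proof}
We have $(hg)^{-1}T_a^*hg=T_a^\dagger+y_a$. Subtract the two instances of \eqref{eq:moment}, with test operator $\xi^\dagger$. This gives $\sum_a\Tr(y_a[T_a,\xi^\dagger])=0$, the first claim.

Taking $\xi=g-I$, we see that $g^{-1}[T^\dagger,g]$ is orthogonal to $[T^\dagger,g]$. If $g$ has positive definite real part, so does $g^{-1}$, and hence $[T^\dagger,g]=0$. Lemma~\ref{lem:kahler} then gives $[T,g]=0$.
\end{proof}

\section{The limiting pencil and reciprocity}\label{sec:limit}

\subsection{Structure of the limiting pencil}

Write $\bB_\circ=\bigoplus_{|\lambda|<1}\bB_\lambda$.

\begin{propo}[The graded pieces]\label{prop:graded}
Let $h$ be any positive solution at $u=0$.
\begin{enumerate}
\item[(i)] The decomposition $\bB=\bB_1\oplus\bB_\circ\oplus\bB_{-1}$ is $h$-orthogonal, and $\bB_1$ is generated by its source $V_1$.
\item[(ii)] The module $\bB_\circ$ is semisimple. Each subobject is DS in the metric $h$, and its orthogonal complement is a subobject. Each $\bB_\lambda$ with $|\lambda|<1$ is a subobject.
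\item[(iii)] We have $\bA^{\ge\lambda}\in\cL$ for $-1<\lambda\le1$. Moreover $\Umin=V_1$ and $\Umax=V_{-1}^\perp$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $N$ be a submodule of $\bB$, with $h$-orthogonal projection $\pi\in\fg$. Taking $\xi=\pi$ in \eqref{eq:moment} gives
\begin{equation}\label{eq:defect}
\partial N=\|T_+\pi\|^2-\|\pi T_-\|^2-\sum_{i=1}^r\|\pi T_i(I-\pi)\|^2 .
\end{equation}
For $N=\bB$ this says $\|T_+\|=\|T_-\|$. Now let $N'=\bigoplus_{\lambda<1}\bB_\lambda$. Its source is the kernel of $T_+$ in $\cH_1$, and its target contains the range of $T_-$. So, for every submodule $N$,
\[
\partial\bB_1=-\partial N'\ge\|T_+\|^2\ge\partial N .
\]
Taking $N=\bB_1$ shows that the maximal defect in $\bB$ is $\|T_+\|^2$, and that the first inequality is an equality.

(i) By \eqref{eq:defect}, the source of any submodule of maximal defect contains the $h$-orthogonal complement of $\ker T_+$ in $\cH_1$. Apply this to $\bB_1$ and count dimensions: that complement is $V_1$.

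Equality for $N'$ shows that its orthogonal complement is a submodule. This submodule has maximal defect and source $V_1$. A submodule of maximal defect is generated by its source, so it equals $\bB_1$.

Thus $P$ has no entries linking $V_1$ to the other $V_\lambda$, and $Q$ has none linking $V_{-1}$ to the others. The equations \eqref{eq:pair} are symmetric in $P$ and $Q$, so the same holds with the two exchanged. This proves (i).

(ii) By (i), $T_\pm$ do not involve $\bB_\circ$, which is therefore DS. For $N\subseteq\bB_\circ$ only the last sum in \eqref{eq:defect} remains. So $\partial N\le0$, with equality exactly when $\pi$ commutes with all $T_i$. The defects of the $\bB_\lambda$ with $|\lambda|<1$ add up to $0$, so each is $0$.

(iii) A submodule $N\subseteq\bA$ has the same defect as its associated graded submodule of $\bB$. Hence $d\le\partial\bB_1$. By (ii), $\bA^{\ge\lambda}$ has defect $\partial\bB_1$ for $-1<\lambda\le1$, so it belongs to $\cL$.

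If $N\in\cL$, the source of its associated graded contains $V_1$. Since $1$ is the highest possible weight, the source of $N$ contains $V_1$ too. So $\Umin=V_1$ and $\Umax=\Umin^\vee=V_{-1}^\perp$.
\end{proof}

From now on, $F$ denotes the filtration with $F^\lambda=\bA^{\ge\lambda}$ for $-1<\lambda\le1$. Its weights are rational and lie in $(-1,1)$. Its quotients $F^\lambda/F^{>\lambda}\cong\bB_\lambda$ are semisimple.

\subsection{The cost of a map}

Give weight $\lambda$ to the subspace $\bB_\lambda\subseteq\cH_1\oplus\cH_2$. We grade operators as follows.
\begin{itemize}
\item An operator from $\cK$ with values in $\bB_\lambda$ has weight $\lambda$.
\item An operator to $\cK$ supported on $\bB_\lambda$ has weight $-\lambda$.
\item An operator between $\cK$ and $\cH_0$, in either direction, has weight $1$.
\end{itemize}
Write $\phi_{[\lambda]}$ for the component of weight $\lambda$, and $\ord\phi$ for the least weight that occurs. If $\mathsf w$ is the grading operator, then in both directions
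\[
D_u=u^{\mathsf w/2}D_1u^{-\mathsf w/2}.
\]
Here $D_1$ is built from the original pencil, since $A_i(1)=A_i$ and $C(1)=I$.

Fix $\delta>0$. The graph of $u^{-\delta/2}D_u$ is the image of the graph of $D_1$ under $u^{\mathsf w/2}\oplus u^{(\mathsf w-\delta)/2}$. Under such a diagonal group, a subspace converges in the Grassmannian to the span of its lowest-weight components. So, as $u\downarrow0$, the graph converges to a graded subspace $\cD^\delta$. The homogeneous elements of $\cD^\delta$ are the pairs
\begin{equation}\label{eq:D}
\bigl(\phi_{[\lambda]},\ (D_1\phi)_{[\lambda+\delta]}\bigr),\qquad \ord\phi\ge\lambda,\quad \ord D_1\phi\ge\lambda+\delta .
\end{equation}
This subspace is found by linear algebra and does not involve the metric.

\begin{defi}[Cost]
Let $h$ be a positive solution at $u=0$. The \emph{$\delta$-cost} of a map $\phi$, in either direction, is
\[
J^\delta(\phi)=\min\{\|Z\|^2:(\phi,Z)\in\cD^\delta\},\qquad \min\emptyset=\infty .
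\]
\end{defi}

\begin{propo}[Reciprocity relations]\label{prop:recip}
For the physical solution, every DS pencil $E$ and every $\delta>0$,
\begin{equation}\label{eq:recip}
J^\delta(\phi)=J^\delta(\phi^\dagger)\qquad\text{for all maps }\phi:\cK\to\cH .
\end{equation}
\end{propo}

\begin{proof}
Suppose $J^\delta(\phi)$ is finite, with minimizer $Z$. Since the graphs converge, there are $\phi(u)\to\phi$ with $u^{-\delta/2}D_u\phi(u)\to Z$. Take adjoints with respect to the physical solution at $u$. Then $\phi(u)^\dagger\to\phi^\dagger$, by Lemma~\ref{lem:rescale}.

By Lemma~\ref{lem:kahler}, $u^{-\delta/2}D_u\phi(u)^\dagger$ is bounded, and each limit point $Z'$ satisfies $\|Z'\|=\|Z\|$. Also $(\phi^\dagger,Z')\in\cD^\delta$. Thus $J^\delta(\phi^\dagger)\le J^\delta(\phi)$. The reverse inequality is proved in the same way.
\end{proof}

\part{The singularity at the origin}

\section{The midpoint filtration}\label{sec:mid}

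\subsection{The midpoint equation}

For any filtration $G$, define $(G^\vee)^\lambda=(G^{>-\lambda})^\vee$. Then $(G_-)^\vee=(G^\vee)_+$. A common basis for $G_-$ and $G_+$ shows that
\[
(\midp G)^{>\lambda}=\bigcap_{a+b=2\lambda}\bigl(G_-^{>a}+G_+^{>b}\bigr).
\]
Hence $\midp$ commutes with $\vee$. Our filtration $F$ is self-dual, by the formula for $\bA^{\ge\lambda}$.

\begin{propo}[The analytic filtration is a fixed point]\label{prop:fixed}
We have $\midp F=F$, and all gaps are positive.
\end{propo}

\begin{proof}
We first show that $F_-^a\cap F_+^b\subseteq F^{(a+b)/2}$ for all $a,b$. Suppose this fails. Then $a<b$ and $-1<b\le1$, since the other cases are immediate from the definitions.

\smallskip\noindent\textbf{Step 1: A map of finite cost.}
The object $((F_-^a\cap F_+^b)+F^b)/F^b$ is semisimple. Choose a simple summand $E=N/F^b$ with $N\not\subseteq F^{(a+b)/2}$. Let $\lambda$ be maximal with $N\subseteq F^\lambda$, so that $-1<\lambda<(a+b)/2$.

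The induced homomorphism $E\to\bB_\lambda$ is nonzero, hence injective. By Proposition~\ref{prop:graded} we may take $E$ to be DS. Let $\phi:E\to N$ be a linear section of the quotient map. Then $\ord\phi=\lambda$, the map $\phi_{[\lambda]}$ is injective, and $\ord D_1\phi\ge b$. So $J^{b-\lambda}(\phi_{[\lambda]})<\infty$.

\smallskip\noindent\textbf{Step 2: The reciprocal map.}
By \eqref{eq:recip}, $(\phi_{[\lambda]})^\dagger$ has finite $(b-\lambda)$-cost. So does its component of weight $-\lambda$, because $\cD^{b-\lambda}$ is graded. By \eqref{eq:D}, that component is the leading part of a map $\psi$ with
\[
\ord\psi\ge-\lambda,\qquad \ord D_1\psi\ge b-2\lambda>-a .
\]
Thus $\psi$ vanishes on $F^{>\lambda}\supseteq F^b$, and $\psi\phi=(\phi_{[\lambda]})^\dagger\phi_{[\lambda]}$ is invertible.

If $a\le-1$, the entry $-\psi_2$ of $D_1\psi$ has weight $1\le-a$. It therefore vanishes, contradicting the invertibility of $\psi\phi$.

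If $a>-1$, then $\psi$ is a homomorphism from $F^a/\Umin$ to the simple object $E$, so it kills $\rad F^a$. But $\phi$ takes values in $\rad F^a+F^b$. Hence $\psi\phi=0$, again a contradiction. We have proved that $\midp F\subseteq F$.

\smallskip\noindent\textbf{Step 3: Equality.}
Let $\deg G$ be the sum of the weights of $G$, with multiplicity. Then $\deg G^\vee=-\deg G$. Since $F$ is self-dual,
\[
\deg F=0,\qquad \deg\midp F=\tfrac12(\deg F_-+\deg F_+)=0 .
\]
Up to an additive constant, $\deg G=\int_{-1}^1\dim G^\lambda\,d\lambda$. So the inclusion $\midp F\subseteq F$ is an equality.

Finally, semisimplicity of $\bB_\lambda$ gives $F^\lambda\subseteq F_+^{>\lambda}$ for each weight $\lambda$. This says that the gaps are positive.
\end{proof}

\subsection{Uniqueness}

Define the distance between two filtrations as the least $c\ge0$ such that $G^\lambda\subseteq G'^{\,\lambda-c}$ and $G'^{\,\lambda}\subseteq G^{\lambda-c}$ for all $\lambda$. If $F$ has no weights, there is only one filtration. Otherwise let $\lambda_1>\dots>\lambda_m$ be the distinct weights of $F$.

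\begin{propo}[Contraction towards $F$]\label{prop:contract}
If $G$ is at distance $c$ from $F$, then $\midp G$ is at distance at most $c$, and $\midp^mG$ is at distance at most $(1-2^{-m})c$.
\end{propo}

\begin{proof}
Put $G_j=\midp^jG$. Monotonicity of $\rad$ and $\soc$ gives, by induction on $j$,
\[
F^\lambda\subseteq G_j^{\lambda-c},\qquad F_\pm^\lambda\subseteq(G_j)_\pm^{\lambda-c}\qquad\text{for all }\lambda .
\]
Put $c_j=(1-2^{-j})c$ and $\lambda_{m+1}=-\infty$. We claim that $F^\lambda\subseteq G_j^{\lambda-c_j}$ for all $\lambda>\lambda_{j+1}$. For $j=0$ the left side is $\Umin$.

Assume the claim for some $j<m$. Take a basis vector with label $(\lambda,\delta)$, where $\lambda\ge\lambda_{j+1}$. Since $\lambda_{j+1}<\lambda+\delta\le1$, the claim applies to $F^{\lambda+\delta}$, and we may apply $\soc$ to it. The vector therefore lies in
\[
(G_j)_-^{\lambda-\delta-c}\cap(G_j)_+^{\lambda+\delta-c_j}\subseteq G_{j+1}^{\lambda-c_{j+1}} .
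\]
This proves the claim for $j+1$. The case $j=m$ is one of the two required inclusions. The reverse inclusions follow by applying the argument to $G^\vee$.
\end{proof}

\subsection{The labels}

\begin{lemma}[Chains of labels]\label{lem:labels}
\begin{enumerate}
\item[(i)] The multiset of labels is invariant under $(\lambda,\delta)\mapsto(-\lambda,\delta)$.
\item[(ii)] If $(\lambda,\delta)$ is a label, then either $\lambda+\delta=1$ or there is a label $(\lambda+\delta,\delta')$ with $\delta'\le\delta$. Consequently $1-\lambda$ is a sum of gaps, each at most $\delta$.
\item[(iii)] If $\Umin\ne\Umax$, the least gap is $2/(\ell+1)$, where $\ell$ is minimal with $\rad^\ell\Umax=\Umin$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by taking dimensions in $(F_-^a\cap F_+^b)^\vee=F_+^{>-a}+F_-^{>-b}$.

For (ii), suppose $b=\lambda+\delta<1$. The object $N=F^\lambda\cap F_+^b$ is not contained in $F_+^{>b}=\soc F^{>b}$. By \eqref{eq:adjoint}, $\rad N$ lies in $F_-^\lambda\cap F^b$ but not in $F^{>b}$. So some basis vector has weight $b$ and gap at most $\delta$.

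For (iii), let $\delta$ be the least gap and put $\mu_k=-1+k\delta$. By (i) and (ii), we have $2=(p+1)\delta$ for an integer $p$, and $(\mu_k,\delta)$ is a label for $1\le k\le p$. All gaps are at least $\delta$, so $\Umax=F^{\mu_1}$ and $\rad F^{\mu_k}\subseteq F^{\mu_{k+1}}$. Hence $\ell\le p$.

For the reverse inequality we show that
\[
F_-^{\mu_{k-1}}\subseteq\rad^{k-1}\Umax+F^{>\mu_k}\qquad(1\le k\le p).
\]
This is trivial for $k=1$. Assume it for some $k<p$. The common basis shows that
\[
F^{\mu_k}\subseteq F_-^{\mu_{k-1}}+F_+^{>\mu_{k+1}},\qquad F^{>\mu_k}\subseteq F_+^{>\mu_{k+1}} .
\]
So $F^{\mu_k}\subseteq\rad^{k-1}\Umax+\soc F^{>\mu_{k+1}}$, and applying $\rad$ gives the case $k+1$. The label $(\mu_p,\delta)$ shows that $F_-^{\mu_{p-1}}\not\subseteq F^{>\mu_p}$. Hence $\rad^{p-1}\Umax\ne\Umin$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{prop:fixed} gives existence. Proposition~\ref{prop:contract} gives convergence and uniqueness. The weights are rational, and so are the gaps by Lemma~\ref{lem:labels}(ii). By Proposition~\ref{prop:graded}(iii) the two definitions of $\Lambda$ agree. The bounds on $W$ follow from Lemma~\ref{lem:rescale}.
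\end{proof}

\section{The leading matrix}\label{sec:unique}

Fix a DS representative $E$ of each isomorphism class of simple summands of $\bB_\circ$. The next theorem uses \eqref{eq:recip} only for these $E$, and only when $\delta$ is a difference of two numbers among $1$ and the weights. These are finitely many identities between quadratic forms.

\begin{theo}[Uniqueness of the limiting metric]\label{thm:unique}
At $u=0$, exactly one positive solution of \eqref{eq:pair} satisfies \eqref{eq:recip}, namely $P=Q=M_0$. Moreover $M_0$ commutes with $\Lambda$.
\end{theo}

\begin{proof}
Let $h$ and $h'=hg$ be two such solutions. Primes will refer to $h'$.

\smallskip\noindent\textbf{Step 1: The top eigenspace.}
The operator $g$ is positive definite for $h$, so $[T,g]=0$ by Lemma~\ref{lem:two}. By Proposition~\ref{prop:graded}(i), $g$ preserves $\bB_1$, $\bB_\circ$ and $\bB_{-1}$. From $[T_+,g]=0$ we get $g=I$ on $V_1$, hence on the module $\bB_1$ that $V_1$ generates. Exchanging $P$ and $Q$ in both solutions gives $g=I$ on $\bB_{-1}$.

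Suppose $g\ne I$. Exchanging $h$ and $h'$ if necessary, we may assume that the largest eigenvalue $c$ of $g$ exceeds $1$. Its eigenspace $N$ is a direct summand of $\bB_\circ$. Let $\lambda$ be the largest weight in which $N$ has a nonzero component.

\smallskip\noindent\textbf{Step 2: A test map.}
Choose a simple $E$ from our list and a homomorphism $\phi:E\to N$ with $\phi_{[\lambda]}\ne0$. Consider all maps $\hat\phi$ of order $\lambda$ with leading part $\phi_{[\lambda]}$, and let $\lambda+\delta$ be the largest value of $\ord D_1\hat\phi$. It is at most $1$, because $\hat\phi_1\ne0$. Also $\delta>0$, because $\phi_{[\lambda]}$ is a homomorphism to $\bB_\lambda$. By \eqref{eq:D},
\[
0<J^\delta(\phi_{[\lambda]})<\infty .
\]

Let $\mathcal X$ and $\mathcal Y$ be the spaces of maps $\cK\to\cH$ and $\cH\to\cK$ of finite $\delta$-cost. They are graded and do not depend on the metric. The $h'$-adjoint of a map $\xi:\cK\to\cH$ is $(g\xi)^\dagger$. So reciprocity gives $\mathcal X^\dagger=\mathcal Y=(g\mathcal X)^\dagger$, and $g\mathcal X=\mathcal X$. The $h$-orthogonal complement of $\mathcal X$ is the annihilator of $\mathcal Y$ under the trace pairing, so it is graded as well.

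The orthogonal projection onto $\mathcal X$ therefore commutes with $g$ and with the grading. Replace $\phi$ by its projection. Now $g\phi=c\phi$ and $J^\delta(\phi)<\infty$, while $\phi_{[\lambda]}$ is unchanged.

\smallskip\noindent\textbf{Step 3: The maximum principle.}
Write $J$ and $J'$ for the two $\delta$-costs. Since $h'\preceq ch$ and $h^{-1}\preceq c\,h'^{-1}$,
\[
J'(\phi)\le cJ(\phi)=cJ(\phi^\dagger)\le c^2J'(\phi^\dagger)=J'\bigl((g\phi)^\dagger\bigr)=J'(\phi).
\]
So equality holds throughout. If $Z$ is the minimizer for $J(\phi)$, then $\|Z\|'^2\ge J'(\phi)=c\|Z\|^2$. Hence $Z$ takes values in $N$.

On the other hand $(\phi_{[\lambda]},Z_{[\lambda+\delta]})\in\cD^\delta$, and $\phi_{[\lambda]}$ has positive cost. So $Z_{[\lambda+\delta]}\ne0$, contradicting the choice of $\lambda$. Thus $g=I$.

\smallskip\noindent\textbf{Step 4: Block diagonality.}
For real $\tau$, let $t\in I+\fg$ act as $e^{i\tau\lambda}$ on $\bB_\lambda$. At $u=0$, conjugation by $t$ fixes the $T_i$ and multiplies $T_\pm$ by phases. So $h'=t^*ht$ is a positive solution.

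Since $\cD^\delta$ is graded, $J'(\phi)=J(t\phi)$ and $J'(\psi)=J(\psi t^{-1})$. The $h'$-adjoint of $\phi$ is $(t\phi)^\dagger t$. Hence $h'$ satisfies \eqref{eq:recip}, and uniqueness gives $t^*ht=h$ for every $\tau$.
\end{proof}

From here on all metrics are the physical ones. The $\bB_\lambda$ are mutually orthogonal at $u=0$. For a weight $\lambda$, regard $\bB_\lambda$ as a DS pencil, and let $\iota_\lambda:\bB_\lambda\to\cH$ be its isometric inclusion.

\begin{lemma}[Costs detect gaps]\label{lem:costgap}
If every gap at $\lambda$ is at least $\delta$, then $J^\delta(\iota_\lambda)<\infty$. If one of them equals $\delta$, then $J^\delta(\iota_\lambda)>0$.
\end{lemma}

\begin{proof}
Under the first hypothesis $\lambda+\delta\le1$, and the semisimple object $(F^\lambda\cap F_+^{\lambda+\delta})/F^{\lambda+\delta}$ maps onto $\bB_\lambda$. Split this surjection and lift the splitting linearly. We get a map $\phi$ with leading part $\iota_\lambda$ and $\ord D_1\phi\ge\lambda+\delta$.

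Suppose now that $J^\delta(\iota_\lambda)=0$. Then some $\phi$ with leading part $\iota_\lambda$ has $\ord D_1\phi>\lambda+\delta$. As $\phi_1\neq0$, this forces $\lambda+\delta<1$. The image of $\phi$ together with $F^{>\lambda+\delta}$ spans a submodule whose quotient by $F^{>\lambda+\delta}$ is isomorphic to $\bB_\lambda$. Hence $F^\lambda\subseteq F^{>\lambda}+F_+^{>\lambda+\delta}$, so every gap at $\lambda$ exceeds $\delta$.
\end{proof}

\section{Characteristic exponents}\label{sec:char}

\begin{theo}[The first exponent outside a group]\label{thm:group}
Let $\Gamma=\frac2k\Z$, where $k$ is a positive integer.
\begin{enumerate}
\item[(i)] If all gaps lie in $\Gamma$, so do all exponents in the expansion of $uW(u)$.
\item[(ii)] Otherwise let $\delta$ be the least gap outside $\Gamma$. Then $c_\gamma=0$ for all $\gamma\notin\Gamma$ with $\gamma<\delta$, and
\begin{equation}\label{eq:cdelta}
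c_\delta=\frac\delta{2n}\Bigl(\ \sum_{\lambda\notin1+\Gamma}J^\delta(\iota_\lambda)+\sum_{\lambda\in1+\delta+\Gamma}J^\delta(\iota_\lambda)\Bigr)\in(0,\infty).
\end{equation}
Both sums run over weights of $F$.
\end{enumerate}
\end{theo}

\subsection*{Strategy of the proof}

We continue $W$ around the origin so that exactly the terms of $uW$ with exponents in $\Gamma$ return to themselves. This produces a second solution. By Theorem~\ref{thm:unique}, it differs from the physical one by an operator $g$ that is unitary in the limit. The difference of the energies of the two solutions then has a definite sign, which rules out cancellation in the trace.

For an invertible $g=I\oplus g_1\oplus g_2$, put
\[
\cF(g)=\re\sum_a\Tr(g^{-1}T_a^\dagger gT_a)+\log|\det g_1|-\log|\det g_2| .
\]

\begin{lemma}[Energy of a nearly unitary solution]\label{lem:energy}
Let $h(u)$ be the physical solution, and let $h(u)g(u)$ be a solution for small $u>0$. Suppose that $g(u)$ tends to an $h(0)$-unitary operator $g_*$. Then, as $u\downarrow0$:
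\begin{enumerate}
\item[(i)] $\cF(g)-\cF(I)=-\frac12(1+o(1))\|[T,g]\|^2$;
\item[(ii)] $\|[T,g]\|\le(1+o(1))\|[T,g']\|$ for every family $g'(u)\in I+\fg$ tending to $g_*$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:energy}.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
\textbf{Step 1: A second branch.}
Put $\chi(\gamma)=e^{i\pi k\gamma}$, so that $\ker\chi=\Gamma$. Let $\sigma$ be the automorphism $u^\gamma\mapsto\chi(\gamma)u^\gamma$ of the field of convergent Puiseux series. Since $\chi(1)=\pm1$, the matrix $\widetilde W=\chi(1)\sigma(W)$ also solves \eqref{eq:speicher}, and $u\widetilde W=\sigma(uW)$.

Put $\widetilde M=u^{\Lambda/2}\widetilde Wu^{\Lambda/2}$. Because $M_0$ commutes with $\Lambda$, we have $\widetilde M\to\chi(I-\Lambda)M_0$. The solution $P=Q=\widetilde M$ of \eqref{eq:pair} equals $hg$, where
\[
g=I\oplus M\widetilde M^{-1}\oplus M^{-1}\widetilde M .
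\]
This tends to the unitary operator $g_*$ that is the identity on $\cH_0$ and acts on $\bB_\lambda$ as $\zeta_\lambda=\chi(\lambda-1)$. Note that $\zeta_{\pm1}=1$.

If all gaps lie in $\Gamma$, then $g_*=I$ by Lemma~\ref{lem:labels}(ii). Lemma~\ref{lem:two} gives $[T,g]=0$ for small $u>0$. Since $T_+:\cH_1\to\cH_0$ is invertible, $g_1=I$. So $\sigma(uW)=uW$, which proves (i). We turn to (ii).

\smallskip\noindent\textbf{Step 2: The energy difference.}
The solutions of \eqref{eq:speicher} are critical points of
\[
\Phi_u(X)=\re\Tr\bigl(X\eta(X)+2uX\bigr)-2\log|\det X| .
\]
Substituting the definitions gives $\cF(g)-\cF(I)=\Phi_u(\widetilde W)-\Phi_u(W)$. By \eqref{eq:speicher}, this equals
\[
u\re\Tr(\widetilde W-W)-2\log\bigl|\det\widetilde M/\det M\bigr|,
\]
which tends to $0$. By criticality, its derivative in $u$ is $2\re\Tr(\widetilde W-W)$. Now integrate termwise, using that the $c_\gamma$ are real and that $2-2\re\chi=|\chi-1|^2$. Lemma~\ref{lem:energy}(i) gives
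\begin{equation}\label{eq:key}
2n\sum_{\gamma>0}\frac{c_\gamma}\gamma\,|\chi(\gamma)-1|^2u^\gamma=(1+o(1))\,\|[T,g]\|^2 .
\end{equation}
Let $\Sigma$ be the bracket in \eqref{eq:cdelta}. It remains to show that $0<\Sigma<\infty$ and that
\begin{equation}\label{eq:goal}
u^{-\delta}\|[T,g]\|^2\to|\chi(\delta)-1|^2\,\Sigma .
\end{equation}

\smallskip\noindent\textbf{Step 3: The sum is finite and positive.}
Call a weight \emph{moved} if $\zeta_\lambda\ne1$, that is, if $\lambda\notin1+\Gamma$. Every weight occurring in $\Sigma$ is moved. By Lemma~\ref{lem:labels}(ii), all gaps at a moved weight are at least $\delta$. So $\Sigma<\infty$, by Lemma~\ref{lem:costgap}.

Take the largest $\lambda$ for which $(\lambda,\delta)$ is a label. Then $\lambda+\delta$ is either $1$ or a weight with a gap less than $\delta$. Hence $\lambda+\delta\in1+\Gamma$, and $\lambda$ is moved. Lemma~\ref{lem:costgap} gives $\Sigma>0$.

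\smallskip\noindent\textbf{Step 4: Upper bound.}
For a moved weight $\lambda$, let $Z_\lambda$ and $Z'_\lambda$ be the minimizers in $J^\delta(\iota_\lambda)$ and $J^\delta(\iota_\lambda^\dagger)$. They are unique, and both have squared norm $J^\delta(\iota_\lambda)$. Different weights are orthogonal, so $Z_\lambda$ takes values in weight $\lambda+\delta$ and $Z'_\lambda$ is supported on weight $\lambda-\delta$. Here and below, $\cH_0$ counts as weight $1$ in a range and as weight $-1$ in a domain.

The proof of Proposition~\ref{prop:recip} provides maps $\phi^\lambda(u)\to\iota_\lambda$ with
\[
u^{-\delta/2}D_u\phi^\lambda\to Z_\lambda,\qquad u^{-\delta/2}D_u(\phi^\lambda)^\dagger\to Z'_\lambda .
\]
If $\lambda$ and $\mu=\lambda+\delta$ are both moved weights, we claim that
\begin{equation}\label{eq:match}
Z'_\mu\iota_\lambda+\iota_\mu^\dagger Z_\lambda=0 .
\end{equation}
For a map $\xi:\bB_\lambda\to\bB_\mu$, write $D\xi=(A_i(0)\xi_1-\xi_2A_i(0))_i$. By the Leibniz rule, the left side of \eqref{eq:match} is the limit of $u^{-\delta/2}D((\phi^\mu)^\dagger\phi^\lambda)$. So it equals $D\xi$ for some $\xi$.

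The pairs $(0,\iota_\mu D\xi)$ and $(0,(D\xi)\iota_\lambda^\dagger)$ lie in $\cD^\delta$, as limits along $u^{\delta/2}\iota_\mu\xi$ and $u^{\delta/2}\xi\iota_\lambda^\dagger$. By minimality, both terms in \eqref{eq:match} are orthogonal to their sum $D\xi$. This proves the claim.

Now set
\[
g'=I+\sum_{\lambda\text{ moved}}(\zeta_\lambda-1)\,\phi^\lambda(\phi^\lambda)^\dagger .
\]
Then $g'\to g_*$, and by the Leibniz rule
\[
u^{-\delta/2}[T,g']\to\sum_{\lambda\text{ moved}}(\zeta_\lambda-1)\bigl(Z_\lambda\iota_\lambda^\dagger+\iota_\lambda Z'_\lambda\bigr).
\]
By \eqref{eq:match}, this limit equals
\[
\sum_{\lambda\text{ moved}}(\zeta_\lambda-\zeta_{\lambda+\delta})\,Z_\lambda\iota_\lambda^\dagger
+\sum_{\lambda\in1+\delta+\Gamma}(\chi(\delta)-1)\,\iota_\lambda Z'_\lambda .
\]
The terms are supported on distinct weights, so the squared norm is $|\chi(\delta)-1|^2\Sigma$. Lemma~\ref{lem:energy}(ii) gives the upper bound in \eqref{eq:goal}.

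\smallskip\noindent\textbf{Step 5: Lower bound.}
By Step~4, $u^{-\delta/2}[T,g]$ is bounded. Let $Y$ be a limit point. For a moved weight $\lambda$,
\[
D_u\bigl((g-\zeta_{\lambda+\delta})\phi^\lambda\bigr)=[T,g]\phi^\lambda+(g-\zeta_{\lambda+\delta})D_u\phi^\lambda .
\]
The last term is $o(u^{\delta/2})$, because $g_*Z_\lambda=\zeta_{\lambda+\delta}Z_\lambda$. Hence
\[
\bigl((\zeta_\lambda-\zeta_{\lambda+\delta})\iota_\lambda,\ Y\iota_\lambda\bigr)\in\cD^\delta .
\]
As $\cD^\delta$ is graded, the block of $Y$ from weight $\lambda$ to weight $\lambda+\delta$ has squared norm at least $|\chi(\delta)-1|^2J^\delta(\iota_\lambda)$. The same argument with $(\phi^\lambda)^\dagger(g-\zeta_{\lambda-\delta})$ gives the same bound for the block from $\lambda-\delta$ to $\lambda$.

Use the first bound for all moved $\lambda$ and the second for $\lambda\in1+\delta+\Gamma$. These blocks are distinct, so $\|Y\|^2\ge|\chi(\delta)-1|^2\Sigma$. This proves \eqref{eq:goal}. Comparing leading terms in \eqref{eq:key} gives (ii).
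\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem~\ref{thm:group}(i) with $k=q$ shows that the bounded function $uW(u)$ is holomorphic in $u^{2/q}$. By Lemma~\ref{lem:labels}(ii), the eigenvalues of $(I-\Lambda)/2$ lie in $\frac1q\Z$. So the bounded function $M(u)$ is holomorphic in $u^{1/q}$. The assertions about $M_0$ are Theorem~\ref{thm:unique}. Setting $u=-ix$ and taking real parts gives \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem~\ref{thm:group}, the set of gaps and the set $\{\gamma:c_\gamma\ne0\}$ have the same least element outside any group $\frac2k\Z$, or else both lie in that group. Start with $\Gamma=2\Z$, adjoin this least element, and repeat. The procedure lists the characteristic elements of both sets, and it stops at $\frac2q\Z$. At each stage the coefficient is given by \eqref{eq:cdelta}.
\end{proof}

\section{Binary pencils and further examples}\label{sec:examples}

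\subsection{Binary pencils}\label{sec:binary}

Let $r=2$ and let the pencil be full. Represent a point $p=[e_1:e_2]$ of the projective line by a unit vector, and put
\[
A'=\bar e_1A_1+\bar e_2A_2,\qquad A''=e_1A_2-e_2A_1 .
\]
The point $p$ is an \emph{eigenvalue} if $\det A''=0$. By the Kronecker--Weierstrass theorem \cite[Ch.~XII]{Ga}, $\bA$ is a direct sum of Jordan blocks. A block of size $m$ at $p$ has bases $v_1,\dots,v_m$ of its source and $w_1,\dots,w_m$ of its target such that
\[
A'v_j=w_j,\qquad A''v_j=w_{j-1},\qquad w_0=0 .
\]
Let $v_j^\vee$ and $w_j^\vee$ be the dual bases, taken over all blocks together.

Let $X$ be the matrix whose columns are the vectors $v_1$ of the blocks of size $m$ at $p$, projected orthogonally away from the vectors $v_1$ of the longer blocks at $p$. Let $Y$ be the matrix whose rows are the functionals $w_m^\vee$ of the same blocks, projected away from the corresponding last functionals of the longer blocks at $p$. Both projections use the standard inner product. Define
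\[
R_{p,m}=XY .
\]
When $m$ is the largest size at $p$, this is the leading Laurent coefficient of $(zA'-A'')^{-1}$ at $z=0$.

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
\textbf{Step 1: The labels.}
In a block of size $m$, put $\delta=2/(m+1)$ and give $v_j$ the weight $1-j\delta$. The operations $\rad$ and $\soc$ respect direct sums, and they move along each Jordan chain by one step. So $v_j$ has weights $1-(j+1)\delta$ and $1-(j-1)\delta$ for the radical and socle filtrations. This is therefore the midpoint filtration, with labels $(1-j\delta,\delta)$. The claims about exponents follow from Theorem~C.

\smallskip\noindent\textbf{Step 2: Orthogonality.}
Use the same letters for the leading parts of the basis vectors in $\bB$. By Proposition~\ref{prop:graded}(ii), the parts of $\bB$ belonging to different eigenvalues are orthogonal. On the part belonging to $p$, the limit of $A''$ is zero, so the limit of $A'$ is unitary.

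Take the $1\times1$ DS pencil $E=(e_1,e_2)$. After a unitary change of the first two entries,
\[
D_1\phi=(A'\phi_1-\phi_2,\ A''\phi_1,\ \phi_1),\qquad
D_1\psi=(\psi_1-\psi_2A',\ -\psi_2A'',\ -\psi_2).
\]
By \eqref{eq:D}, the maps $\phi$ of finite $\delta$-cost are spanned by the pairs $(v_j,w_j)$ from blocks at $p$ with gap at least $\delta$. The maps $\psi$ of finite cost are spanned by the dual pairs $(v_j^\vee,w_j^\vee)$. So \eqref{eq:recip} shows that blocks of different sizes are orthogonal in $\bB$.

\smallskip\noindent\textbf{Step 3: The Gram matrices.}
Fix $p$ and $m$, with $\delta=2/(m+1)$. For $1\le j\le m$, let $a_j$ be the Gram matrix in $\bB$ of the vectors $v_j$ of the blocks of size $m$ at $p$. It is also the Gram matrix of the $w_j$. Put $a_0=X^*X$ and $a_{m+1}=(YY^*)^{-1}$.

A combination $\phi$ of the pairs $(v_j,w_j)$ with coefficient column $\xi$ has cost $\xi^*a_{j-1}\xi$. Indeed, for $j\ge2$ and every lift $\hat\phi$, the coordinates of $A''\hat\phi_1$ along the $w_{j-1}$ are $\xi$. The lift given by the Jordan basis has no other component of that weight, so it is optimal by Step~2. For $j=1$, the admissible lifts are exact homomorphisms. They differ by eigenvectors of longer blocks, and minimizing gives $\xi^*X^*X\xi$.

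In the same way, a combination of the pairs $(v_j^\vee,w_j^\vee)$ with coefficient row $\theta$ has cost $\theta a_{j+1}^{-1}\theta^*$. The map $\phi^\dagger$ has $\theta=\xi^*a_j$. So \eqref{eq:recip} reads
\[
a_{j-1}=a_ja_{j+1}^{-1}a_j\qquad(1\le j\le m).
\]
Thus $\tau=a_j^{-1}a_{j-1}$ is the same matrix for $1\le j\le m+1$. It has positive eigenvalues, and $\tau^{m+1}=a_{m+1}^{-1}a_0=YY^*X^*X$. Hence $\Tr\tau=\Tr|R_{p,m}|^{2/(m+1)}$.

\smallskip\noindent\textbf{Step 4: The coefficient.}
Let $\delta=2/(m+1)$ be characteristic, and let $\Gamma$ be generated by $2$ and the smaller gaps. Put $\kappa=\sum_p\Tr|R_{p,m}|^{2/(m+1)}$.

Decompose $\bB_\lambda$ orthogonally into simple summands; the cost of $\iota_\lambda$ is the sum of their costs. Longer blocks have no moved weights, and shorter blocks have $\delta$-cost zero. So $J^\delta(\iota_\lambda)=\kappa$ for moved $\lambda$ of the form $1-j\delta$, and $J^\delta(\iota_\lambda)=0$ for the other moved weights.

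The points $1-j\delta$ cut $[-1,1]$ into $m+1$ intervals. The first sum in \eqref{eq:cdelta} counts those whose left end is moved, and the second counts the rest. Hence $c_\delta=\frac\delta{2n}(m+1)\kappa=\kappa/n$. With \eqref{eq:expansion} this gives \eqref{eq:binary}.
\end{proof}

\begin{exa}[The canonical cells]
Up to unitary left and right factors, a cell of Type~I or~II in \cite{K2} is $(I,\alpha I+N)$, where $N$ is a nilpotent Jordan block of size $m$. Put $c=1+|\alpha|^2$. At $p=[1:\alpha]$ we have
\[
zA'-A''=z\,c^{1/2}I-(1-z\bar\alpha)\,c^{-1/2}N .
\]
So $R_{p,m}$ has rank one and norm $c^{-(2m-1)/2}$. A Type~III cell is a sum of two such blocks with conjugate parameters, and has $n=2m$. In all three cases the constant in \eqref{eq:binary} is
\[
\frac{\sin(\pi/(m+1))}{\pi m}\;c^{-\frac{2m-1}{m+1}},
\]
in agreement with \cite[Thm.~B]{K2}.
\end{exa}

\subsection{Beyond two generators}

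\begin{propo}[Which labels occur]\label{prop:realize}
A multiset of $n$ points of $(-1,1)\times(0,\infty)$ is the multiset of labels of a full Hermitian pencil of size $n$ if and only if it has properties \textup{(i)} and \textup{(ii)} of Lemma~\ref{lem:labels}.
\end{propo}

\begin{proof}
Only sufficiency remains. Index the points as $(\lambda_j,\delta_j)$, with an involution $j\mapsto\bar\jmath$ realizing the symmetry. Whenever $\lambda_j+\delta_j<1$, choose $i$ with $\lambda_i=\lambda_j+\delta_j$ and $\delta_i\le\delta_j$. Draw the edges $j\to i$ and $\bar\imath\to\bar\jmath$.

Take the matrix units in the positions $(\bar\jmath,j)$ for all $j$, and in the positions $(\bar\imath,j)$ for all edges $j\to i$. Their span is closed under adjoints, so it has a Hermitian basis $A_1,\dots,A_r$. This pencil is full, and $\cL$ consists of the coordinate subspaces closed under following edges.

Give the $j$th coordinate the weight $\lambda_j$. Its weights for the radical and socle filtrations are $\max_{i\to j}\lambda_i$ and $\min_{j\to i}\lambda_i$, with default values $-1$ and $1$. Every edge at $j$ has length at least $\delta_j$, so these weights are $\lambda_j-\delta_j$ and $\lambda_j+\delta_j$. We have found the midpoint filtration, and it has the prescribed labels.
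\end{proof}

For the pencils in this proof, the equation $\midp F=F$ is the averaging problem of \cite[Lem.~3.1]{KR}. For general pencils, the variances of the entries do not determine the answer.

\begin{exa}[The same leading exponent, different singularities]\label{exa:two}
On $\C^5$, let $N_1$ be the shift $e_4\mapsto e_3\mapsto e_2\mapsto e_1\mapsto0$, with $N_1e_5=0$. Let $N_2$ send $e_5$ to $e_2$ and kill the other basis vectors. Consider the Hermitian pencils $\bigl(\begin{smallmatrix}0&L^*\\L&0\end{smallmatrix}\bigr)$ for
\[
L=x_1I+x_2N_1+x_3N_2\qquad\text{and}\qquad L=x_1I+x_2(N_1+N_2).
\]
Their entries have the same variances. As modules they are $L\oplus L^*$, and the labels of $L^*$ are the reflections of those of $L$.

For the first $L$ we have $\rad U=N_1U+N_2U$ and $\soc U=N_1^{-1}U\cap N_2^{-1}U$. The midpoint equation holds when $e_1,\dots,e_5$ have the labels
\[
(\tfrac35,\tfrac25),\quad(\tfrac15,\tfrac25),\quad(-\tfrac15,\tfrac25),\quad(-\tfrac35,\tfrac25),\quad(-\tfrac25,\tfrac35).
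\]
The characteristic exponents are $\frac25$ and $\frac35$, so
\[
f(x)=C_1|x|^{-3/5}+C_2|x|^{-2/5}+O(|x|^{-1/5}),\qquad C_1,C_2>0 .
\]
The second $L$ has Jordan blocks of sizes $4$ and $1$, so its characteristic exponents are $\frac25$ and $1$. Its density also grows like $|x|^{-3/5}$, but has no term of order $|x|^{-2/5}$.
\end{exa}

\appendix

\section{The energy of a nearly unitary solution}\label{app:energy}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Put $y=g^{-1}[T^\dagger,g]=g^{-1}T^\dagger g-T^\dagger$. Since $g$ is unitary in the limit, Lemma~\ref{lem:kahler} gives $\|y\|=(1+o(1))\|[T,g]\|$.

\smallskip\noindent\textbf{Step 1: Minimality.}
Write $g'=g(I+\xi)$, where $\xi\in\fg$ and $\xi\to0$. Then
\[
g^{-1}[T^\dagger,g']=y(I+\xi)+[T^\dagger,\xi].
\]
Take the inner product with $y$. The last term drops out by Lemma~\ref{lem:two}, so $\|y\|\le(1+o(1))\|[T^\dagger,g']\|$. With Lemma~\ref{lem:kahler} this proves (ii).

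\smallskip\noindent\textbf{Step 2: The positive part of $g$ is negligible.}
Use the polar decomposition $g=\omega e^\beta$ with respect to $h(u)$. Here $\omega\in I+\fg$ is unitary, $\beta=\beta^\dagger\in\fg$, and $\beta\to0$. Put
\[
z=\omega^{-1}T^\dagger\omega-T^\dagger,\qquad b=[T^\dagger,\beta].
\]
Then
\begin{equation}\label{eq:yzb}
y=e^{-\beta}ze^\beta+\int_0^1e^{-s\beta}be^{s\beta}\,ds=z+b+o(\|z\|+\|b\|).
\end{equation}
The tuple $\omega^{-1}T\omega=T+z^\dagger$ also satisfies \eqref{eq:moment} for $h$. Subtracting the two instances with $\xi=\beta$ gives
\[
2\re\langle b,z\rangle=\sum_a\Tr\bigl(\beta[z_a,z_a^\dagger]\bigr)=o(\|z\|^2).
\]
By Lemma~\ref{lem:two}, $\langle b,y\rangle=0$. Inserting \eqref{eq:yzb}, we obtain $\|b\|^2=o(\|z\|^2+\|b\|^2)$. Therefore $\|b\|=o(\|z\|)$ and $\|y\|=(1+o(1))\|z\|$.

\smallskip\noindent\textbf{Step 3: The energy.}
Since $\omega$ is unitary, $\|T^\dagger+z\|=\|T^\dagger\|$ and the determinants in $\cF(\omega)$ have modulus $1$. So
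\[
\cF(\omega)-\cF(I)=\re\langle T^\dagger,z\rangle=-\tfrac12\|z\|^2 .
\]
Put $t(s)=\cF(\omega e^{s\beta})$. Then
\begin{align*}
t'(s)&=\re\sum_a\Tr\bigl(e^{-s\beta}(T_a^\dagger+z_a)e^{s\beta}[\beta,T_a]\bigr)+\Tr\beta_1-\Tr\beta_2,\\
t''(s)&=\re\sum_a\Tr\bigl(e^{-s\beta}(b_a+[z_a,\beta])e^{s\beta}b_a^\dagger\bigr).
\end{align*}
Equation \eqref{eq:moment} for $hg$ says that $t'(1)=0$. By Step~2, $t''(s)=o(\|z\|^2)$ uniformly on $[0,1]$. Hence $\cF(g)-\cF(\omega)=o(\|z\|^2)$, which proves (i).
\end{proof}

\end{document}
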